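\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}

\title{Exploring temporal graphs in a nearly-linear number of moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges must one traverse to visit all $n$ vertices of a graph which changes at every time step but always stays connected? Balev, Sanlaville and Toullalan conjectured that this can be done with $O(n)$ traversals in $O(n^2)$ time steps, and they left open whether even $o(n^2)$ traversals are enough. We prove that $O(n\log^3 n)$ traversals are enough. We also show that the conjecture itself is false: $\Omega(n\log n)$ traversals may be needed, whatever polynomial amount of time is allowed. Our upper bound extends to time-dependent edge costs, where it gives an exploration costing $O(\log^3 n)$ times the average cost of a minimum spanning tree.
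\end{abstract}

\section{Introduction}

A \emph{temporal graph} with \emph{lifetime} $L$ is a sequence $\G=(G_1,\dots,G_L)$ of graphs, called \emph{snapshots}, on a common vertex set $V$. It is \emph{always-connected} if every snapshot is connected. A \emph{walk} in $\G$ is a sequence of vertices $v_0,\dots,v_L$ such that at each step $t$ either $v_t=v_{t-1}$ or $v_{t-1}v_t\in E(G_t)$. A step of the second kind is a \emph{move}, and a walk which visits every vertex is an \emph{exploration}.

A connected $n$-vertex graph which never changes can be explored in fewer than $2n$ moves, by going around a spanning tree. How much of this survives when the graph is allowed to change? In an always-connected temporal graph any vertex can reach any other within $n-1$ steps, so an exploration exists once $L\ge n^2$ (see Michail and Spirakis~\cite{MS}). Erlebach, Hoffmann and Kammer~\cite{EHK} showed that a lifetime of order $n^2$ can be necessary, although the explorer in their example may spend nearly all of this time waiting. For $L\ge n^2$, let $M(n,L)$ be the least $m$ such that every always-connected temporal graph with $n$ vertices and lifetime $L$ can be explored, from any starting vertex, in at most $m$ moves. Thus $n-1\le M(n,L)\le n^2$.

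The problem of minimising the number of moves was studied by Balev, Sanlaville and Toullalan~\cite{BST}. They proved that $O(n^{3/2})$ moves suffice if one is given $O(n^{7/2})$ time steps, and that $O(kn)$ moves and $O(kn^2)$ time steps suffice if all snapshots have diameter at most $k$. They conjectured that $M(n,Cn^2)=O(n)$ for some constant $C$, and asked whether one can at least prove that $M(n,Cn^2)=o(n^2)$. To our knowledge there has been no progress on either question for general temporal graphs. Here we answer both. First, a nearly-linear number of moves is always enough.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that $M(n,Cn^2)=O(n\log^3 n)$.
\end{theorem}

Second, the conjecture is false, and remains false if $Cn^2$ is replaced by any polynomial.

\begin{theorem}\label{thm:lower}
For every fixed integer $A\ge2$ we have $M(n,n^A)=\Omega(n\log n)$. This holds even if every snapshot is a tree and the explorer may choose the starting vertex.
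\end{theorem}

The spanning tree argument for static graphs also works when edges have costs, and so does our upper bound. In a \emph{weighted} temporal graph, moving along an edge $e$ at step $t$ has a cost $c_t(e)\ge0$, and waiting is free. No relation is assumed between the costs at different steps.

\begin{theorem}\label{thm:weighted}
There is an absolute constant $C$ for which the following holds. Let $\G$ be a weighted always-connected temporal graph with $n\ge2$ vertices and lifetime at least $Cn^2$, and let $W$ be the cost of a minimum spanning tree, averaged over the snapshots. Then $\G$ has an exploration of cost $O(W\log^3 n)$ from every starting vertex.
\end{theorem}

\noindent Theorem~\ref{thm:upper} is the case in which all costs are 1, so that $W=n-1$.

Most earlier work on exploration measures elapsed time. Erlebach, Kammer, Luo, Sajenko and Spooner~\cite{EKLSS} showed that $O(n^{7/4})$ steps suffice if the snapshots have bounded degree, and Bastide, Groenland, Michel, Rambaud and Smolarova~\cite{BGMRS} obtained the bound $O(n^{3/2}\sqrt{\Delta\log n})$ for maximum degree $\Delta$. These results also bound the number of moves, but only under a degree restriction. In the other direction, $\Omega(n\log n)$ steps can be needed even if the union of the snapshots is planar and has bounded degree~\cite{AGMZ,EHK}, and Carnevale~\cite{Car} recently gave examples of maximum degree $\Delta$ which need $\Omega(\Delta n(1+\log(n/\Delta)))$ steps. These lower bounds count the steps spent waiting, so they do not apply to our problem.

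\vspace{0.3cm}

\noindent{\bf Structure of the paper and the proof:} Our strategy comes from the work of Buci\'c, Kwan, Pokrovskiy, Sudakov, Tran and Wagner~\cite{BKPSTW} on monotone paths in edge-ordered graphs. They face the same obstacle as we do: a long walk respecting the order is easy to find, but it may keep returning to a small set of vertices. Their solution starts from the \emph{height table} of Milans~\cite{Mil}, in which going down a column respects the order. They use it to show that short trails lead to many different continuations. They then build a path one scale at a time, joining paths from the previous scale by short connections which escape the vertices already used.

We follow this plan, with new lemmas at each stage. In a temporal graph a vertex may see the same few edges for ever, so in Section~\ref{sec:tables} we define a table whose entries stand for cheap walks instead of single edges. In Section~\ref{sec:spreading} we show that going a random distance down a column gives a cheap connection whose endpoint is well spread out. In Section~\ref{sec:main} we combine such connections at all scales to prove Theorem~\ref{thm:weighted}. Used vertices are deleted in~\cite{BKPSTW}. For us this could disconnect the snapshots, so we keep them and bound the expected number of returns. Section~\ref{sec:lower} contains the construction for Theorem~\ref{thm:lower}, and Section~\ref{sec:concluding} some open problems.

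\vspace{0.3cm}

\noindent{\bf Notation:} Step $t$ takes a walk from \emph{time} $t-1$ to time $t$, and we also consider walks defined only between two given times. For $W>0$, a weighted temporal graph is \emph{$W$-light} if each snapshot has a spanning tree of cost at most $W$. We write $[T]=\{1,\dots,T\}$ and $x^+=\max\{x,0\}$, and $\delta_{uv}$ is 1 if $u=v$ and 0 otherwise. A nonnegative square matrix is \emph{doubly stochastic} if each of its rows and columns has sum 1. Logarithms are to base 2.

\section{Contact tables}\label{sec:tables}

Throughout this section, $\G$ is a $W$-light temporal graph with lifetime $T$ on a set $V$ of $n$ vertices.

\begin{definition}
For $R>0$, the \emph{contact table} of $\G$ with radius $R$ is an array with rows indexed by $[T]$ and columns indexed by $V$. The cell $(t,w)$ contains every vertex $u$ for which there are both
\begin{itemize}[nosep]
\item a walk of cost at most $R$ from $u$ at time $0$ to $w$ at time $t$, and
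\item a walk of cost at most $R$ from $w$ at time $t-1$ to $u$ at time $T$.
\end{itemize}
\end{definition}

Both walks may make a move at step $t$, so two vertices in the same cell need not be joined by a walk. As in a height table, what matters is that we can go down a column.

\begin{observation}\label{obs:down}
If $u$ is in the cell $(t,w)$ and $v$ is in the cell $(t',w)$, where $t<t'$, then there is a walk of cost at most $2R$ from $u$ at time $0$ to $v$ at time $T$.
\end{observation}
\begin{proof}
Go from $u$ to $w$ by time $t$, wait until time $t'-1$, and then go to $v$.
\end{proof}

The main lemma of this section says that every vertex appears in every row, and that its appearances can be weighted so that they are spread among the columns. To state it, fix a vertex $z$, and in each $G_t$ fix a spanning tree $F_t$ of cost at most $W$, rooted at $z$. For $w\ne z$, let $b_t(w)$ be $1/R$ times the cost of the edge from $w$ to its parent in $F_t$, and let $b_t(z)=1$. Then for each $t$ we have
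\begin{equation}\label{eq:b}
\sum_{w\ne z}b_t(w)\le W/R,\qquad\qquad \sum_{w\in V}b_t(w)\le 1+W/R.
\end{equation}

\begin{lemma}\label{lem:table}
There are numbers $a_t(u,w)\ge0$, for $t\in[T]$ and $u,w\in V$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $a_t(u,w)>0$, then $u$ is in the cell $(t,w)$.
\item For all $t$ and $u$ we have $\sum_w a_t(u,w)=1$.
\item For all $u$ and $w$ we have $\sum_t\big(a_t(u,w)-b_t(w)\big)^+\le2$.
\end{enumerate}
\end{lemma}

The proof builds on an argument of Bastide, Groenland, Michel, Rambaud and Smolarova~\cite{BGMRS}. At each step they record a vertex just outside the intersection of the forward and backward reachability sets of $u$, and they observe that no vertex is recorded more than twice. To control costs, we cut these sets off at a random radius, as is common in graph partitioning.

\begin{proof}
Fix $u$. For $0\le t\le T$, let $f_t(x)$ be the least cost of a walk from $u$ at time $0$ to $x$ at time $t$, and let $g_t(x)$ be the least cost of a walk from $x$ at time $t$ to $u$ at time $T$. (These may be infinite.) Since waiting is free, $f_t(x)$ is non-increasing in $t$ and $g_t(x)$ is non-decreasing in $t$. For $t\in[T]$ put
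\[
h_t(x)=\max\{f_{t-1}(x),g_t(x)\},
\]
and note that $h_t(u)=0$.

Choose $\rho\in[0,R]$ uniformly at random. For each $t\in[T]$ we select one vertex on the path from $u$ to $z$ in $F_t$. If $h_t\le\rho$ on the whole path, we select $z$ and call the selection \emph{blocked}. Otherwise, let $y$ be the first vertex of the path with $h_t(y)>\rho$, and let $x$ be the vertex before it, so that $y$ is the parent of $x$. If $h_t(x)+c_t(xy)>\rho$, we select $x$ and again call the selection \emph{blocked}. If not, we select $y$ and call the selection \emph{fresh}. Let $a_t(u,w)$ be the probability that $w$ is selected at step $t$. Then (b) holds.

We claim that the selected vertex $w$ always satisfies
\begin{equation}\label{eq:contact}
f_t(w)\le\rho\quad\text{and}\quad g_{t-1}(w)\le\rho,
\end{equation}
which gives (a). For a blocked selection, this follows from $h_t(w)\le\rho$ and monotonicity. For a fresh selection $w=y$, it follows from $f_t(y)\le f_{t-1}(x)+c_t(xy)$ and $g_{t-1}(y)\le c_t(xy)+g_t(x)$.

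It remains to check (c). A blocked selection of $w\ne z$ at step $t$ requires $h_t(w)\le\rho<h_t(w)+Rb_t(w)$, so it has probability at most $b_t(w)$. The same bound is trivial for $w=z$. Hence the sum in (c) is at most the expected number of fresh selections of $w$. If there is a fresh selection of $w$ at step $t$, then $h_t(w)>\rho$, so by \eqref{eq:contact} we have
\[
f_t(w)\le\rho<f_{t-1}(w)\qquad\text{or}\qquad g_{t-1}(w)\le\rho<g_t(w).
\]
For any given $\rho$, monotonicity shows that each alternative holds for at most one $t$.
\end{proof}

As a first consequence, we can travel cheaply between any two vertices.

\begin{lemma}\label{lem:travel}
If $T=5n$, then for all $u,v\in V$ there is a walk of cost at most $2W$ from $u$ at time $0$ to $v$ at time $T$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:table} with $z=v$ and $R=2W$. By (c) and \eqref{eq:b},
\[
\sum_t\sum_{w\ne v}a_t(u,w)\le T/2+2n<T.
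\]
By (b), we must have $a_t(u,v)>0$ for some $t$. By (a), we can reach $v$ by time $t$ at cost at most $2W$, and then wait there.
\end{proof}

\section{A spreading lemma}\label{sec:spreading}

We next use the contact table to make a cheap random connection which is unlikely to end at any prescribed vertex. We will chain together many such connections, so it is important that they preserve the uniform distribution exactly. To arrange this we place a token on every vertex and move all the tokens at once. This is a fractional version of Friedgut's ``pedestrian'' proof (see~\cite{Win}) of the theorem of Graham and Kleitman~\cite{GK} on monotone trails.

\begin{lemma}\label{lem:spreading}
Let $\G$ be a $W$-light temporal graph with lifetime $3n$ on a set $V$ of $n$ vertices, and let $R>0$. Then there are a doubly stochastic matrix $P$ indexed by $V$ and functions $\alpha,\beta\colon V\to[0,\infty)$ such that
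\begin{enumerate}[label=(\roman*)]
\item if $P(u,v)>0$, then some walk of cost at most $2R$ goes from $u$ at time $0$ to $v$ at time $3n$,
\item $P(u,v)\le\frac14\delta_{uv}+\alpha(u)+\beta(v)$ for all $u,v\in V$, and
\item $\sum_u\alpha(u)+\sum_v\beta(v)\le 4+2W/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T=3n$, choose any root $z$, and take the weights from Lemma~\ref{lem:table}. A token starting at $u$ behaves as follows. With probability $1/4$ it enters column $u$ at an extra row numbered $0$. For each cell $(t,w)$, with probability $a_t(u,w)/(4n)$ it instead enters column $w$ at row $t$. By (b), these probabilities sum to 1.

The token then goes down its column, beginning with the row after the one where it entered. On reaching a cell $(t,w)$, it leaves the table and finishes at $v$ with probability $a_t(v,w)/n$, for each $v\in V$. This makes sense because the total probability of leaving is
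\[
\ell_t(w)=\frac1n\sum_v a_t(v,w)\le1.
\]
A token which never leaves column $w$ finishes at $w$. Let $P(u,v)$ be the probability that the token from $u$ finishes at $v$.

If the token enters at a row $t\ge1$ and later leaves, then (a) and Observation~\ref{obs:down} give the walk required in (i). If it enters at row $0$, or never leaves, we replace the corresponding half of that walk by waiting. This proves (i).

Let $p_t(u,w)$ be the probability that the token from $u$ enters column $w$ in one of the rows $0,\dots,t$ and does not leave in any of these rows. Then $p_0(u,w)=\frac14\delta_{uw}$, and
\begin{align}
p_t(u,w)&=\big(1-\ell_t(w)\big)p_{t-1}(u,w)+\frac{a_t(u,w)}{4n},\label{eq:p}\\
P(u,v)&=p_T(u,v)+\frac1n\sum_{t=1}^T\sum_w p_{t-1}(u,w)\,a_t(v,w).\label{eq:P}
\end{align}
Summing \eqref{eq:p} over $u$, we see by induction that
\begin{equation}\label{eq:mass}
\sum_u p_t(u,w)=\frac14\qquad\text{for all $t$ and $w$.}
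\end{equation}
So by \eqref{eq:P} and (b), each column of $P$ has sum $1/4+T/(4n)=1$. Each row is a probability distribution, so $P$ is doubly stochastic.

We bound the two terms of \eqref{eq:P} separately. By \eqref{eq:p} and (c), the first is at most $\frac14\delta_{uv}+\beta(v)$, where
\[
\beta(v)=\frac1{4n}\Big(2+\sum_t b_t(v)\Big).
\]
For the second, let $\pi(u,w)$ be the probability that the token from $u$ enters column $w$. Then $p_{t-1}(u,w)\le\pi(u,w)$ and $\sum_w\pi(u,w)=1$, so (c) gives
\[
\sum_{t,w}p_{t-1}(u,w)\big(a_t(v,w)-b_t(w)\big)^+\le\sum_w2\pi(u,w)=2.
\]
The second term of \eqref{eq:P} is therefore at most
\[
\alpha(u)=\frac1n\Big(2+\sum_{t,w}p_{t-1}(u,w)\,b_t(w)\Big),
\]
and (ii) follows. Finally, \eqref{eq:b} and \eqref{eq:mass} give
\[
\sum_u\alpha(u)\le2+\frac34\Big(1+\frac WR\Big),\qquad \sum_v\beta(v)\le\frac12+\frac34\Big(1+\frac WR\Big),
\]
which implies (iii).
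\end{proof}

\section{Finding cheap explorations}\label{sec:main}

We will obtain Theorem~\ref{thm:weighted} from the following result, which lets us visit a constant fraction of any given set.

\begin{theorem}\label{thm:fraction}
Let $\G$ be a $W$-light temporal graph on $n$ vertices, and let $X$ be a set of $k\ge1$ vertices. If the lifetime of $\G$ is at least $6kn$, then from any starting vertex there is a walk of cost at most $4W(1+\log k)^2$ which visits at least $k/92$ vertices of $X$ in the first $6kn$ steps.
\end{theorem}

We give the deduction first.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Take $C=1104$. We may assume $W>0$. Indeed, if $W=0$ then the argument below works with any positive number in place of $W$, and there are only finitely many walks.

At least half of the snapshots have a spanning tree of cost at most $2W$. By waiting during all the others, we may work in a $2W$-light temporal graph with lifetime $552n^2$. Apply Theorem~\ref{thm:fraction} repeatedly on consecutive time intervals, each time starting from the current vertex and taking $X$ to be the set of unvisited vertices. After $i$ rounds at most $(91/92)^in$ vertices are unvisited. So there are $O(\log n)$ rounds, each of cost $O(W\log^2 n)$, and together they use at most $6n\sum_{i\ge0}(91/92)^in=552n^2$ steps.
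\end{proof}

The idea for Theorem~\ref{thm:fraction} is as follows. A walk which makes $2^{j+1}$ stops is built from two walks which make $2^j$ stops each, joined by a connection from Lemma~\ref{lem:spreading}. We take the radius of this connection to be about $2^jW(\log k)/k$. Apart from the smallest and largest scales, the two halves then typically share only an $O(1/\log k)$ fraction of their stops, a loss which we can afford at each of the roughly $\log k$ scales. Unrolling this recursion gives a Markov chain whose $i$th radius is proportional to the largest power of 2 dividing $i$.

\begin{proof}[Proof of Theorem~\ref{thm:fraction}]
We first give $X$ more weight under the uniform distribution. Let $d=\lfloor n/k\rfloor+1$. Attach $d-1$ new leaves to each $x\in X$, by edges which are present with cost zero in every snapshot. The \emph{class} $C_x$ consists of $x$ and its new leaves. The resulting temporal graph $\G'$ is $W$-light, and its number of vertices $N=n+k(d-1)$ satisfies
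\begin{equation}\label{eq:N}
N/2\le n\le kd\le N.
\end{equation}
Replacing each new leaf by its neighbour turns a walk in $\G'$ into a walk in $\G$ of the same cost, which visits $x$ whenever the original visits $C_x$.

Set aside the first $5n$ steps, and divide the next $3N(k-1)$ steps into $k-1$ blocks of length $3N$. This uses at most $6kn$ steps. Let $h=1+\lfloor\log k\rfloor$. For $1\le i\le k-1$, let $2^{\nu(i)}$ be the largest power of 2 dividing $i$, and let $P_i$ be the matrix obtained by applying Lemma~\ref{lem:spreading} to the $i$th block of $\G'$ with radius
\[
R_i=2^{\nu(i)}hW/k.
\]
Let $Z_0,\dots,Z_{k-1}$ be the Markov chain in which $Z_0$ is a uniformly random vertex of $\G'$ and the $i$th transition matrix is $P_i$. Every $Z_i$ is uniformly distributed.

Any outcome of positive probability gives a walk in $\G$ from the prescribed starting vertex. We use Lemma~\ref{lem:travel} in the first $5n$ steps to reach the vertex of $\G$ corresponding to $Z_0$, and then use (i) in each block. For each $0\le j<h$ there are at most $k/2^j$ indices $i$ with $\nu(i)=j$, so this walk costs at most
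\[
2W+\sum_{i=1}^{k-1}2R_i\le2W+2h^2W\le4h^2W.
\]
It therefore suffices to show that the expected number of classes met by the chain is at least $k/92$.

For a doubly stochastic matrix $Q$ indexed by the vertices of $\G'$, define
\[
\kappa(Q)=\frac1N\sum_{x\in X}\ \sum_{u,v\in C_x}Q(u,v)\le1.
\]
For $i<i'$, the probability that $Z_i$ and $Z_{i'}$ lie in a common class is $\kappa(P_{i+1}\cdots P_{i'})$.

\begin{claim}\label{claim:return}
If $0\le i<i'\le k-1$ and $i'-i\ge2^j$ for an integer $j\ge0$, then
\[
\kappa(P_{i+1}\cdots P_{i'})\le\frac1{4^{j+1}}+\frac6k+\frac4{2^jh}.
\]
\end{claim}
\begin{proof}
We first estimate the effect of a single factor $P_m$. Let $\alpha,\beta$ be the functions which come with it. For any doubly stochastic $A$ and $B$, property (ii) gives
\[
(AP_mB)(u,v)\le\frac14(AB)(u,v)+\sum_yA(u,y)\alpha(y)+\sum_y\beta(y)B(y,v).
\]
Sum this over all ordered pairs $(u,v)$ lying in a common class. Each vertex occurs at most $d$ times as $u$ and at most $d$ times as $v$, so the last two terms contribute at most $d\sum_y(\alpha(y)+\beta(y))$. Using (iii) and $d/N\le1/k$, we obtain
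\begin{equation}\label{eq:remove}
\kappa(AP_mB)\le\frac14\kappa(AB)+\frac4k+\frac2{2^{\nu(m)}h}.
\end{equation}

For $0\le l\le j$, the set $\{i+1,\dots,i'\}$ contains at least $2^l\ge l+1$ multiples of $2^{j-l}$. So we can greedily choose distinct $m_0,\dots,m_j$ from it with $\nu(m_l)\ge j-l$. Remove the factors $P_{m_0},\dots,P_{m_j}$ from the product in this order, applying \eqref{eq:remove} each time. The remaining product is always doubly stochastic (the empty product being the identity), so
\[
\kappa(P_{i+1}\cdots P_{i'})\le\frac1{4^{j+1}}+\sum_{l=0}^j\frac1{4^l}\Big(\frac4k+\frac2{2^{j-l}h}\Big)\le\frac1{4^{j+1}}+\frac6k+\frac4{2^jh}.\qedhere
\]
\end{proof}

Fix $i$. There are fewer than $k$ indices $i'>i$. Each satisfies $2^j\le i'-i<2^{j+1}$ for some $0\le j<h$, and each $j$ accounts for at most $2^j$ of them. By Claim~\ref{claim:return},
\[
\sum_{i'>i}\kappa(P_{i+1}\cdots P_{i'})\le6+\sum_{j=0}^{h-1}\Big(\frac{2^j}{4^{j+1}}+\frac4h\Big)\le11.
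\]
Let $Y_x$ be the number of indices $i$ with $Z_i\in C_x$. The last estimate gives $\sum_x\E Y_x^2\le k+2\cdot11k=23k$, while \eqref{eq:N} gives $\sum_x\E Y_x=k\cdot kd/N\ge k/2$. By the Cauchy--Schwarz inequality,
\[
\sum_{x\in X}\Pr(Y_x>0)\ge\frac{\big(\sum_x\E Y_x\big)^2}{\sum_x\E Y_x^2}\ge\frac k{92},
\]
which completes the proof.
\end{proof}

\section{Temporal graphs with no linear exploration}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. As in the $\Omega(n\log n)$ time bound of~\cite{EHK}, vertices will avoid the explorer by switching between long paths. The new difficulty is that waiting is free. If vertices switch often, the explorer can wait for them to arrive, and if they switch rarely, the explorer can search every path between two switches. We deal with this by letting each vertex switch at several rates at once. Whatever pace the explorer chooses, one of these rates is too slow to wait for and too fast to outrun.

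\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n$ be large in terms of $A$, and put
\[
h=3A+1,\quad q=\lceil n^{1/3}\rceil,\quad L=q^{h-1},\quad m=\lfloor\sqrt n\rfloor,\quad s=\lfloor\sqrt n/2^{h+1}\rfloor,\quad r=\lfloor\tfrac14\log n\rfloor.
\]
Since $L\ge n^A$, and any walk can be prolonged by waiting, it is enough to give an example with lifetime $L$. For $0\le j<h$, partition $[L]$ into intervals of size $q^j$, which we call the \emph{phases of level $j$}. There are at most $2L$ phases in all.

Take $2^h$ paths of length $ms$ which share an endpoint $o$ and are otherwise disjoint. We call them \emph{legs}, and name them by the vectors $(\sigma_0,\dots,\sigma_{h-1})\in\{0,1\}^h$. The legs are present in every snapshot, and the \emph{depth} of a vertex on a leg is its distance from $o$. The legs use at most $n/2+1$ vertices. Split the other vertices into sets $U_1,\dots,U_m$, each of size at least $\sqrt n/3$, and declare the vertices of $U_i$ to have depth $is$.

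Each $y\in U_i$ receives a bit $\xi_y(I)$ for every phase $I$. At step $t$, the only edge at $y$ joins it to the vertex of depth $is$ on the leg $(\xi_y(I_0),\dots,\xi_y(I_{h-1}))$, where $I_j$ is the phase of level $j$ containing $t$. Thus every snapshot is a tree, and a move changes the depth by at most 1. We choose the bits to have the following property.
\begin{enumerate}[label=$(*)$]
\item For every $i\in[m]$, every set of at most $r$ phases, and every assignment of bits to these phases, some $y\in U_i$ agrees with the assignment.
\end{enumerate}
This is possible by the usual random construction of independent families (see~\cite{KS}). It is enough to consider sets of exactly $r$ phases, so for independent uniformly random bits the probability that $(*)$ fails is at most
\[
m(4L)^r(1-2^{-r})^{\sqrt n/3}\le\exp\big(O(\log^2n)-n^{1/4}/3\big)<1.
\]

Now consider any walk $v_0,\dots,v_L$ with at most $K=2^{-h-6}n\log n$ moves. We will find a vertex which it misses. Call a phase $I$ \emph{closed} if $v_t\ne o$ for all $t\in I$.

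\begin{claim}\label{claim:closed}
For every closed phase $I$ there is a bit $\eta(I)$ such that every $y\in U_1\cup\dots\cup U_m$ visited at a time in $I$ has $\xi_y(I)=\eta(I)$.
\end{claim}
\begin{proof}
Let $j$ be the level of $I$. For $v\ne o$, let $\lambda_t(v)$ be the name of the leg which contains $v$, or to which $v$ is attached at step $t$. Suppose that $t,t+1\in I$. By construction, $\lambda_t(v_t)$ and $\lambda_{t+1}(v_t)$ agree in coordinate $j$. Also $\lambda_{t+1}(v_t)=\lambda_{t+1}(v_{t+1})$, because $v_t$ and $v_{t+1}$ lie in the same component of $G_{t+1}-o$. So coordinate $j$ of $\lambda_t(v_t)$ is the same for all $t\in I$, and we take this to be $\eta(I)$.
\end{proof}

For $0\le i\le m$, let \emph{station $i$} be the set of vertices of depth $is$. For $i\ge1$, a \emph{stay} at station $i$ is a maximal interval $J=[t,t']\subseteq[L]$ such that $v_t$ and $v_{t'}$ are in station $i$, and no other station (including station $0$) is visited at a time in $J$. Stays are pairwise disjoint, and every time in $[L]$ at which the walk is in station $i$ belongs to a stay there.

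A \emph{trip} is a maximal interval of times in $[L]$ at which the walk is not at $o$. Each stay $J=[t,t']$ is contained in a trip $[\tau,\tau']$, and we call $J$ \emph{brief} if
\[
t-\tau\ge q|J|\quad\text{and}\quad\tau'-t'\ge q|J|,
\]
where $|J|=t'-t+1$.

\begin{claim}\label{claim:station}
There is a station $i\ge1$ which does not contain $v_0$ and has at most $r/2$ stays, all of them brief.
\end{claim}
\begin{proof}
There are at least $s$ moves between any two stays, so there are at most $K/s+1$ stays. The number of stations with more than $r/2$ stays is therefore at most $2(K/s+1)/r=(1/4+o(1))m$.

Next, fix a trip $[\tau,\tau']$. Let $J_1,J_2,\dots$ be, in order, the stays in this trip which violate the first condition for being brief, and put $x_l=\min J_l-\tau+1$. Then $1\le x_l\le L$ and $x_l\le q|J_l|$, so
\[
x_{l+1}\ge x_l+|J_l|\ge(1+1/q)x_l.
\]
As $(1+1/q)^q\ge2$, there are at most $1+q\log L$ such stays. The second condition is symmetric, so each trip contains $O(n^{1/3}\log n)$ stays which are not brief.

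Call station $i$ \emph{far} if $i>m/2$. Apart from the first trip, any trip which reaches a far station includes at least $ms/2$ moves. So there are at most $1+2K/(ms)=O(\log n)$ such trips, and only $O(n^{1/3}\log^2n)=o(m)$ far stations have a stay which is not brief. There are at least $m/2$ far stations, and at most one contains $v_0$, so one of them has all the required properties.
\end{proof}

Fix a station $i$ as in Claim~\ref{claim:station}, and consider a stay $J$ at this station. Let $j\ge0$ be minimal with $q^j\ge|J|$. Then $j<h$ and $q^j\le q|J|$. The interval $J$ meets at most two phases of level $j$. Since $J$ is brief, these phases lie inside the trip containing $J$, and so they are closed.

It follows that the stays at station $i$ are covered by a set $\mathcal I$ of at most $r$ closed phases. By $(*)$, some $y\in U_i$ has $\xi_y(I)\ne\eta(I)$ for every $I\in\mathcal I$. By Claim~\ref{claim:closed}, the walk is not at $y$ at any time in $[L]$, and we also have $y\ne v_0$. Hence every exploration makes more than $2^{-h-6}n\log n$ moves.
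\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have shown that, for a sufficiently large constant $C$,
\[
\Omega(n\log n)\le M(n,Cn^2)\le O(n\log^3n).
\]
We have not determined the correct power of the logarithm. In our upper bound, one factor of $\log n$ comes from the number of scales, one from making the overlap at each scale small, and one from the number of rounds. Can the cost in Theorem~\ref{thm:fraction} be reduced to $O(W)$? This would show that the lower bound is the truth.

It would also be interesting to know how much time is needed for a linear number of moves. Theorem~\ref{thm:lower} shows that no polynomial is enough. On the other hand, there are only $n^{n-2}$ trees on $n$ labelled vertices, so if $L\ge2n^{n-1}$ then some spanning tree is contained in $2n$ of the snapshots. Going around this tree gives $M(n,L)<2n$. Is a quasipolynomial lifetime enough to guarantee an exploration with $O(n)$ moves?

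\begin{thebibliography}{99}

\bibitem{AGMZ} D. Adamson, V. V. Gusev, D. Malyshev and V. Zamaraev, Faster exploration of some temporal graphs, \emph{Proc. SAND 2022}, LIPIcs 221, 5:1--5:10.

\bibitem{BST} S. Balev, \'E. Sanlaville and A. Toullalan, The shortest temporal exploration problem, arXiv:2504.06652.

\bibitem{BGMRS} P. Bastide, C. Groenland, L. Michel, C. Rambaud and P. Smolarova, Improved exploration of temporal graphs, arXiv:2511.22604.

\bibitem{BKPSTW} M. Buci\'c, M. Kwan, A. Pokrovskiy, B. Sudakov, T. Tran and A. Z. Wagner, Nearly-linear monotone paths in edge-ordered graphs, \emph{Israel J. Math.} 238 (2020), 663--685.

\bibitem{Car} D. Carnevale, Hiding a vertex from the temporal explorer: a lower bound for degree-bounded temporal graphs, arXiv:2610.06228.

\bibitem{EHK} T. Erlebach, M. Hoffmann and F. Kammer, On temporal graph exploration, \emph{J. Comput. System Sci.} 119 (2021), 1--18.

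\bibitem{EKLSS} T. Erlebach, F. Kammer, K. Luo, A. Sajenko and J. T. Spooner, Two moves per time step make a difference, \emph{Proc. ICALP 2019}, LIPIcs 132, 141:1--141:14.

\bibitem{GK} R. L. Graham and D. J. Kleitman, Increasing paths in edge ordered graphs, \emph{Period. Math. Hungar.} 3 (1973), 141--148.

\bibitem{KS} D. J. Kleitman and J. Spencer, Families of $k$-independent sets, \emph{Discrete Math.} 6 (1973), 255--262.

\bibitem{MS} O. Michail and P. G. Spirakis, Traveling salesman problems in temporal graphs, \emph{Theoret. Comput. Sci.} 634 (2016), 1--23.

\bibitem{Mil} K. G. Milans, Monotone paths in dense edge-ordered graphs, \emph{J. Comb.} 8 (2017), 423--437.

\bibitem{Win} P. Winkler, Puzzled: solutions and sources, \emph{Comm. ACM} 51 (2008), no.~9, 103.

\end{thebibliography}

\end{document}
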